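\documentclass[11pt]{article}
\usepackage{amsthm,geometry,amssymb,amsmath,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{Asymptotically sharp bounds for restricted matchings\\ in graphs without short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"urst and Rautenbach conjectured that, in graphs of bounded degree and large girth, the uniquely restricted matching number is close to the matching number. We show that this fails already for cubic graphs, and we determine the true ratio in terms of the degeneracy. For every $g\geq 5$, its infimum over the $d$-degenerate graphs of girth at least $g$ is $(2+o(1))\frac{\ln d}{d}$. For acyclic matchings and for induced matchings, the corresponding infimum is $(\frac23+o(1))\frac{\ln d}{d}$. The same answers hold if, instead of short cycles, we exclude any fixed bipartite graph that contains a cycle.
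\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. For a matching $M$ in a graph $G$, let $G(M)$ be the subgraph induced by the ends of the edges in $M$. The matching $M$ is \textit{uniquely restricted} \cite{ghl} if it is the only perfect matching of $G(M)$, it is \textit{acyclic} \cite{ghhl} if $G(M)$ is a forest, and it is \textit{induced} if $G(M)$ has no further edges. The largest sizes of an induced, an acyclic, a uniquely restricted, and an arbitrary matching satisfy
$$\nu_s(G)\leq\nu_{ac}(G)\leq\nu_{ur}(G)\leq\nu(G).$$
The first three parameters are NP-hard, which makes good lower bounds desirable.

F\"urst and Rautenbach \cite{fr} showed that
\begin{align}\label{old}
\nu_{ur}(G)\geq\frac{n-1}{\Delta}
\end{align}
whenever $G$ is connected and has $n$ vertices, maximum degree $\Delta\geq4$, and girth at least $5$. For $\Delta=3$, this was proved for girth at least $7$ in \cite{fhr} and, with two exceptions, for girth at least $5$ in \cite{fr2}. Equality in (\ref{old}) is attained by trees, so the unrestricted matching number admits no better bound. They conjectured that large girth brings the two parameters close together in every graph.

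\begin{conjecture}[F\"urst and Rautenbach \cite{fr}]\label{conj}
For all $\varepsilon>0$ and $\Delta$, there is a $g$ such that all graphs $G$ with maximum degree at most $\Delta$ and girth at least $g$ satisfy $\nu_{ur}(G)\geq(1-\varepsilon)\nu(G)$.
\end{conjecture}

Our first result refutes this for every $\Delta\geq3$.

\begin{theorem}\label{t1}
For all $\varepsilon>0$ and $g$, there is a cubic graph $G$ of girth at least $g$ with $\nu_{ur}(G)\leq\left(\frac{12}{13}+\varepsilon\right)\nu(G)$.
\end{theorem}

This leaves the question behind the conjecture: which fraction of the matching number can be guaranteed when there are no short cycles? Our main results answer it asymptotically, for all three kinds of restricted matchings. A graph is \textit{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors, and it is \textit{$K_{t,t}$-free} if it does not contain $K_{t,t}$ as a subgraph. Graphs of girth at least $5$ are $K_{2,2}$-free.

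\begin{theorem}\label{t2}
Let $t\geq2$ and $\varepsilon>0$, and let $d$ be sufficiently large in terms of $t$ and $\varepsilon$. If $G$ is a $d$-degenerate $K_{t,t}$-free graph, then
$$\nu_{ur}(G)\geq(2-\varepsilon)\frac{\ln d}{d}\,\nu(G)
\qquad\mbox{and}\qquad
\nu_s(G)\geq\left(\frac23-\varepsilon\right)\frac{\ln d}{d}\,\nu(G).$$
\end{theorem}

Both constants are best possible, however large the girth is.

\begin{theorem}\label{t3}
Let $\varepsilon>0$, and let $d$ be sufficiently large in terms of $\varepsilon$. For every $g$, there are $d$-degenerate graphs $G_1$ and $G_2$ of girth at least $g$ with
$$\nu_{ur}(G_1)<(2+\varepsilon)\frac{\ln d}{d}\,\nu(G_1)
\qquad\mbox{and}\qquad
\nu_{ac}(G_2)<\left(\frac23+\varepsilon\right)\frac{\ln d}{d}\,\nu(G_2).$$
Moreover, $G_1$ has maximum degree at most $2d$.
\end{theorem}

Some bipartite graph has to be excluded in Theorem \ref{t2}, because $\nu_{ur}(K_{d,d})=1$. Once one is excluded, a girth condition gives asymptotically nothing more.

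In the setting of Conjecture \ref{conj}, let $\rho(\Delta,g)$ be the infimum of $\nu_{ur}(G)/\nu(G)$ over the graphs $G$ with at least one edge, maximum degree at most $\Delta$, and girth at least $g$. Theorems \ref{t2} and \ref{t3} give
\begin{align}\label{maxdeg}
(2-o(1))\frac{\ln\Delta}{\Delta}\leq\rho(\Delta,g)\leq(4+o(1))\frac{\ln\Delta}{\Delta}
\end{align}
as $\Delta\to\infty$, uniformly for $g\geq5$. We do not determine the constant in (\ref{maxdeg}). By Lemma \ref{l1} below, raising the constant $2$ would improve the leading constant in Shearer's bound \cite{s} on the independence number for regular graphs of large girth, which is a long-standing problem.

The closest earlier results on matchings concern regular graphs or, more generally, bounds in terms of the number of edges. Lund and Reichman \cite{lr} found induced matchings of size $\Omega(n\ln\Delta/\Delta)$ in $\Delta$-regular $K_{t,t}$-free graphs by thinning out a large matching. The bound of Bi, Bradshaw, Dhawan, and Xu \cite{bbdx} on the strong chromatic index yields $\nu_s(G)\geq(\frac12-o(1))n\ln\Delta/\Delta$ for such graphs. Since they have almost perfect matchings, Theorem \ref{t2} yields $\nu_{ur}(G)\geq(1-o(1))n\ln\Delta/\Delta$. For $d$-degenerate graphs of girth at least $7$, contracting a maximum matching and applying \cite{s} gives the constant $\frac14$ in place of $2$ and $\frac23$.

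Our method owes much to recent work on independent sets. Allen, Dhawan, and Noel \cite{adn} proved that the largest fractional chromatic number of $d$-degenerate graphs of girth at least $g\geq5$ is $(1+o(1))d/\ln d$. In particular, they discovered that the usual gap of a factor $2$ closes for the degeneracy, because the average degree can be close to $2d$. Kuang, Lin, and Wang \cite{klw} extended the upper bound to $K_{t,t}$-free graphs. Our main tool, Lemma \ref{l4}, is a weighted counterpart of these upper bounds for induced matchings. Its proof extends the reweighting process of Martinsson \cite{m} to one that selects the two ends of an edge at different times. The other main step is to find suitable weights in a graph that may be far from regular.

Some notation is used throughout. We write $\alpha(G)$ for the independence number of $G$, and $L$ for $\ln d$. For a set $X$ of vertices, $N(X)$ is the union of the neighborhoods of its elements, and $N[X]=X\cup N(X)$. An \textit{ordered graph} has a linear order on its vertices, and $N^-(v)$ and $N^+(v)$ are the sets of earlier and later neighbors of a vertex $v$. Unless stated otherwise, asymptotic notation refers to $d\to\infty$ with the other parameters fixed, and it is uniform in the graph.

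\section{The extremal graphs}

We begin by comparing $\nu_{ur}$ with the independence number. We use Kotzig's theorem, cf.~\cite{lp}: if a connected graph has exactly one perfect matching, then this matching contains a bridge.

\begin{lemma}\label{l1}
If $G$ has girth at least $g$, then $\left(1-\frac2g\right)\nu_{ur}(G)\leq\alpha(G)$.
\end{lemma}
\begin{proof}
Let $\varphi(H)$ be the largest number of disjoint odd cycles in a graph $H$. We show by induction on $k$ that a graph $H$ with $2k$ vertices and a unique perfect matching $M$ satisfies
$$\alpha(H)\geq k-\max\{\varphi(H)-1,0\}.$$
This implies the lemma, since $\varphi(H)\leq 2k/g$ if $H$ is a subgraph of $G$.

We may assume that $k\geq 1$ and that $H$ is connected. If some vertex $u$ has only one neighbor $v$, then we apply the induction hypothesis to $H-\{u,v\}$ and add $u$ to the independent set. So let $H$ have minimum degree at least $2$. Let $uv\in M$ be a bridge, and let $H_u$ and $H_v$ be the components of $H-uv$ containing $u$ and $v$.

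Suppose that $H_u$ is bipartite with classes $A\ni u$ and $B$. Every vertex of $A$ sends an edge outside $M$ to $B$, and every vertex of $B$ sends an edge of $M$ to $A$. Following such edges, we find an $M$-alternating cycle, contrary to the uniqueness of $M$. Thus $\varphi(H_u)\geq1$, and likewise $\varphi(H_v)\geq1$. Both $H_u-u$ and $H_v-v$ have unique perfect matchings, so induction gives
$$\alpha(H)\geq(k-1)-(\varphi(H_u)-1)-(\varphi(H_v)-1)=k-(\varphi(H)-1),$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Bollob\'as \cite{b} proved that, for every $g$, there is a cubic graph $G$ of girth at least $g$ with $\alpha(G)\leq\frac6{13}n$, where $n$ is the order of $G$. The bipartite double cover of $G$ is regular and therefore has a perfect matching. Hence, $G$ has a spanning subgraph whose components are edges and cycles, and so $\nu(G)\geq(1-\frac1g)\frac n2$. For large $g$, the assertion follows from Lemma \ref{l1}.
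\end{proof}

The graphs for Theorem \ref{t3} are random. In their main ingredient, edges only join vertices that are close in the order, so that most vertices have about $d$ earlier and about $d$ later neighbors.

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\delta\leq\frac1{12}$ be small in terms of $\varepsilon$, with $1/\delta$ an integer. Let $d$ be large in terms of $\delta$. We may assume that $g\geq2/\delta$. Let $n$ be a multiple of $1/\delta$ that is large in terms of $\delta$, $d$, and $g$.

For $N\in\{n,2n\}$ and $m=\delta N$, let $F_N$ be the random graph on $\{1,\ldots,N\}$ in which distinct $i$ and $j$ are adjacent, independently, with probability
$$\frac{2(1-\delta)d}{m^2}\max\{m-|i-j|,0\}.$$
In expectation, each vertex has at most $(1-\delta)d$ earlier and at most $(1-\delta)d$ later neighbors. The maximum above counts the intervals $W$ of $m$ consecutive integers that contain $i$ and $j$. Fewer than $N+m$ such intervals meet $\{1,\ldots,N\}$, and each vertex lies in $m$ of them. By the Cauchy-Schwarz inequality, the expected number of edges within a set $S$ is
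\begin{align}\label{window}
\frac{(1-\delta)d}{m^2}\left(\sum_W|S\cap W|^2-m|S|\right)\geq(1-2\delta)\frac{d|S|^2}{N}-\frac d\delta.
\end{align}

Take independent copies of $F_{2n}$ and $F_n$ on disjoint vertex sets $R$ and $H$. For each $v\in R\cup H$, add a new vertex $v^*$ and the edge $vv^*$. For all $v\in R$ and $w\in H$, add the edge $v^*w$ independently with probability $(1-\delta)d/n$. Call the resulting graph $G$, and order it by listing $R$, then $H$, and then the new vertices.

Let $\lambda=(1+6\delta)nL/d$. For a triple $(A,B,C)$ with $A\subseteq B\subseteq R$ and $C\subseteq H$, let $k=|B|+|C|$, and let $X$ count the edges within $B$, within $C$, and between $A^*=\{v^*\mid v\in A\}$ and $C$. Call the triple \textit{large} if
$$k\geq\frac nd\qquad\mbox{and}\qquad\frac{|B|^2}2+|A||C|+|C|^2\geq k\lambda.$$
For a large triple, (\ref{window}) gives $\E X\geq(1-2\delta)(1+6\delta)kL-2d/\delta\geq(1+2\delta)kL$, and so
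$$\Prob(X\leq2k)\leq\delta^{-2k}\,\E\,\delta^X\leq\delta^{-2k}e^{-(1-\delta)\E X}\leq\left(\delta^{-2}d^{-1-\delta/2}\right)^k.$$
There are at most $\binom{3n}k2^k\leq(6ed)^k$ large triples with a given $k$. Hence, with probability tending to $1$ as $n\to\infty$, every large triple satisfies $X>2k$.

Delete all vertices with more than $d$ earlier neighbors, all vertices of $H$ with more than $d$ later neighbors in $H$, and one vertex of each cycle of length less than $g$. By Chebyshev's inequality, the first two steps delete at most $\delta n/4$ vertices in expectation. The edges $vv^*$ form a matching. Thus, as $n\to\infty$, there are $O(n^j)$ possible short cycles with $j$ random edges, and each is present with probability $O(n^{-j})$. So the expected number of short cycles stays bounded. By Markov's inequality, we can fix an outcome in which at most $\delta n$ vertices are deleted and every large triple satisfies $X>2k$.

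Let $G_2$ be the remaining graph, and let $G_1$ be its subgraph induced by the remaining vertices of $H$. Both have the required girth and degeneracy, and $G_1$ has maximum degree at most $2d$. The triples $(\emptyset,\emptyset,C)$ show that $\alpha(G_1)\leq\lambda$. By Lemma \ref{l1}, and since the vertices missed by a maximum matching are independent,
$$\nu_{ur}(G_1)\leq\frac{\lambda}{1-\delta}\qquad\mbox{and}\qquad\nu(G_1)\geq\frac{(1-\delta)n-\lambda}2.$$
This proves the assertion about $G_1$.

Since $\nu(G_2)\geq(3-\delta)n$, it remains to show that every acyclic matching $M$ in $G_2$ has at most $2\lambda$ edges. Let $B$ and $C$ be the sets of vertices in $R$ and $H$ covered by $M$, and let $A=\{v\in R\mid vv^*\in M\}$. As $A^*\cup B\cup C$ induces a forest, neither $(A,B,C)$ nor $(\emptyset,\emptyset,C)$ is large. Write $|A|=2a\lambda$, $|B|=2b\lambda$, and $|C|=c\lambda$. Then $a\leq b$, $c\leq1$, and
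$$|M|\leq|A|+\frac{|B|-|A|}2+|C|=(a+b+c)\lambda.$$
Suppose that $z=a+b+c-2$ is positive. Then $2b+c-2\geq z$, so $k>2\lambda\geq n/d$ and
$$2b^2+2ac+c^2-(2b+c)=2(b-1)^2+(1-c)(2b+c-2)+2cz\geq(1+c)z>0.$$
This says that $(A,B,C)$ is large, a contradiction.
\end{proof}

\section{Random induced matchings}

In this section, $t\geq2$, $C\geq1$, and $0<\delta<\frac14$ are fixed, $d$ is sufficiently large, and $\Gamma$ is an ordered $K_{t,t}$-free graph. Our first lemma is a weighted form of the K\H{o}v\'ari-S\'os-Tur\'an argument \cite{kst}. As in \cite{abd,bbdx}, it serves to show that few neighborhoods overlap much with a given set.

\begin{lemma}\label{l2}
Let the vertices of $\Gamma$ have weights in $[0,\tau]$ with sum at most $W$, and let $\eta\geq2t\tau>0$. Then at most $t(2W/\eta)^t$ vertices have a neighborhood of weight at least $\eta$.
\end{lemma}
\begin{proof}
Give each ordered $t$-tuple of distinct vertices the product of their weights. All tuples together have weight at most $W^t$, and each lies in fewer than $t$ neighborhoods. The tuples within a neighborhood of weight at least $\eta$ have total weight at least $(\eta-t\tau)^t\geq(\eta/2)^t$.
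\end{proof}

From now on, let $\tau=d^{-\delta/4}$. Consider a random set $P\subseteq V(\Gamma)$ that is generated along the order: each vertex $v$ joins $P$ with a conditional probability $\pi_v\leq\tau$ that is determined by the decisions on the earlier vertices. For $U,J\subseteq V(\Gamma)$, let
$$\pi(J)=\sum_{v\in J}\pi_v,\qquad
\xi(J)=\prod_{v\in J}\frac{\one[v\notin P]}{1-\pi_v},\qquad
\psi(U,J)=\xi(J)\prod_{v\in U}\frac{\one[v\in P]}{\pi_v},$$
where $0/0=0$. If $U$ meets $J$, then $\psi(U,J)=0$. Otherwise, each vertex contributes at most one factor, whose conditional expectation given the earlier decisions is at most $1$. In both cases,
\begin{align}\label{mean}
\E\,\psi(U,J)\leq1.
\end{align}
Note also that $\pi(J)\leq\ln\xi(J)$ whenever $\xi(J)>0$.

Call an event \textit{likely} if it fails with probability $d^{-\omega(1)}$. An intersection of $d^{O(1)}$ likely events is likely. The next lemma bounds upper tails. No bound on lower tails will be needed.

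\begin{lemma}\label{l3}
For each $i$ in a finite index set, fix a number $\mu_i\geq0$, a set $Z_i$ of at most two vertices, and sets $U_i\subseteq Z_i$ and $J_i\subseteq N(Z_i)$. Let $X_i$ be a random variable such that $0\leq X_i\leq\mu_i\psi(U_i,J_i)$, and $X_i=0$ whenever $\pi(J_i)>2L$. For $\beta>0$, let $\mathcal{E}$ be the event that $\sum_{i:z\in Z_i}X_i\leq\beta$ for every vertex $z$. Then it is likely that $\mathcal{E}$ fails or
$$\sum_iX_i\leq\left(1+\frac\delta4\right)\sum_i\mu_i+2L^{5t}\beta.$$
\end{lemma}
\begin{proof}
Let $X=\sum_iX_i$, $\mu=\sum_i\mu_i$, and $k=\lceil L^2\rceil$. Let $\psi_j(U,J)$ equal $\psi(U,J)$ if $\mathcal{E}$ holds and $\pi(J)\leq2jL$, and let it be $0$ otherwise. We show that, for $0\leq j<k$ and $|U|\leq2j$, every outcome satisfies
\begin{align}\label{step}
\psi_j(U,J)X\leq L^{5t}\beta\,\psi_{j+1}(U,J)+e^{4/L}\sum_i\mu_i\,\psi_{j+1}(U\cup U_i,J\cup J_i).
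\end{align}

Fix an outcome with $\psi_j(U,J)>0$. Call a vertex $z$ \textit{exceptional} if $z\in U$ or $\pi(N(z)\cap J)\geq1/L$. By Lemma \ref{l2}, applied to the weights $\pi_v$ on $J$, there are at most $2k+t(4kL^2)^t\leq L^{5t}$ exceptional vertices. Since $\mathcal{E}$ holds, the $X_i$ for which $Z_i$ contains an exceptional vertex have sum at most $L^{5t}\beta$. For any other $i$, we have $U\cap U_i=\emptyset$ and $\pi(J\cap J_i)\leq2/L$, so
$$\psi(U,J)\psi(U_i,J_i)=\xi(J\cap J_i)\,\psi(U\cup U_i,J\cup J_i)\leq e^{4/L}\psi(U\cup U_i,J\cup J_i).$$
If $X_i>0$, then also $\pi(J\cup J_i)\leq2(j+1)L$. This proves (\ref{step}).

Start from $\psi_0(\emptyset,\emptyset)=\one[\mathcal{E}]$, apply (\ref{step}) $k$ times, and use (\ref{mean}). This gives
$$\E\left(\one[\mathcal{E}]X^k\right)\leq\left(e^{4/L}\mu+L^{5t}\beta\right)^k.$$
By Markov's inequality, the probability that $\mathcal{E}$ holds and $X>(1+\frac\delta8)(e^{4/L}\mu+L^{5t}\beta)$ is at most $(1+\frac\delta8)^{-k}=d^{-\omega(1)}$.
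\end{proof}

We can now round edge weights to an induced matching. For $f:E(\Gamma)\to[0,\infty)$, let $f(v)$ be the total weight of the edges at $v$, and let $f^+(v)$ be the total weight of the edges from $v$ to $N^+(v)$. The \textit{load} of $v$ is $\sum_{u\in N^-(v)}f(u)$.

\begin{lemma}\label{l4}
Suppose that $f(e)\leq L^C/d^2$ for every edge $e$ of $\Gamma$, and that every vertex $v$ satisfies $|N^-(v)|\leq2d$ and $f^+(v)\leq L^C/d$ and has load at most $(1-\delta)L$. Then there is a random induced matching $M$ in $\Gamma$ such that every edge $e$ satisfies
$$(1-2\delta)f(e)\leq\Prob(e\in M)\leq f(e).$$
\end{lemma}
\begin{proof}
Attach $d$ new leaves to every vertex, put them at the end of the order, and give the new edges weight $d^{-2}$. These edges will be discarded from $M$ at the end. After increasing $C$, the hypotheses still hold, except that the bound on the loads is now $(1-\delta)L+2$. Every vertex $u$ with a later neighbor now has $f^+(u)\geq1/d$. For each edge $uv$ with $u<v$, let
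$$\gamma_{uv}=(1-\delta)\frac{f(uv)}{f^+(u)}\leq\frac{L^C}d,\qquad
A_{uv}=N^-(v)\setminus N[u],\qquad
B_{uv}=\{w\in N^+(u)\mid w<v\}.$$
The sets $\{u\}$, $N^-(u)$, $A_{uv}$, and $B_{uv}$ partition the set of vertices before $v$ that are adjacent to $u$ or $v$.

We define the random set $P$ as follows. Let $K=d^{1-\delta/3}$, and write $\xi_r(J)=\xi(J)\one[\xi(J)\leq r]$. Let $I_u$ be the indicator of the event that $u\in P$ and $N^-(u)\cap P=\emptyset$. When $v$ is reached, set
$$a_v=f^+(v)\,\xi_K(N^-(v)),\qquad
b_{uv}=\gamma_{uv}\,\xi_K(A_{uv}),\qquad
c_{uv}=I_u\,b_{uv}\,\xi_{2/\delta}(B_{uv})$$
for $u\in N^-(v)$, and let
$$\pi_v=a_v+\sum_{u\in N^-(v)}c_{uv}.$$
If $a_v>0$, then $v$ has no earlier neighbor in $P$. If $c_{uv}>0$, then $u$ is the only earlier neighbor of $v$ in $P$, and $u$ has no neighbor in $P$ so far. Hence, at most one term of $\pi_v$ is positive, and both $\pi_v$ and $b_{uv}$ are at most $\frac2\delta L^CK/d\leq\tau$. It also follows that $\Gamma[P]$ has maximum degree at most $1$. Its edge set $M$ is an induced matching, and $\Prob(uv\in M)=\E\,c_{uv}$.

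We have $I_u=a_u\one[u\in P]/\pi_u$. With $J_{uv}=N^-(u)\cup A_{uv}\cup B_{uv}$, this gives
\begin{align}\label{dom}
c_{uv}\leq f(uv)\,\psi(\{u\},J_{uv}).
\end{align}
By (\ref{mean}), the upper bound of the lemma follows. Moreover, $c_{uv}>0$ implies $\pi(J_{uv})\leq2\ln K+\ln\frac2\delta\leq2L$. So $c_{uv}$ is a variable as in Lemma \ref{l3}, with $Z_i=\{u,v\}$ and $\mu_i=f(uv)$. The same holds for $a_v$ and $b_{uv}$, with $Z_i=\{v\}$, $U_i=\emptyset$, and $\mu_i=f^+(v)$ or $\mu_i=\gamma_{uv}$, respectively.

For the lower bound, we show that the truncations rarely matter.

\begin{claim}\label{c1}
For each vertex $u$ and each set $T\subseteq N^+(u)$, it is likely that
$$\sum_{v\in T}b_{uv}\leq\left(1+\frac\delta4\right)\sum_{v\in T}\gamma_{uv}+d^{-\delta/5}.$$
In particular, it is likely that $\sum_{v\in N^+(u)}b_{uv}\leq1-\frac\delta2$.
\end{claim}
\begin{proof}
Apply Lemma \ref{l3} with $\beta=\tau$, for which $\mathcal{E}$ always holds.
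\end{proof}

\begin{claim}\label{c2}
For each vertex $w$, it is likely that $\pi(N^-(w))\leq(1-\frac\delta2)L$.
\end{claim}
\begin{proof}
Let $S=N^-(w)$ and $\beta=L^{-5t}$. For a vertex $u$, let $s_u=\sum_{v\in S\cap N^+(u)}c_{uv}$. At most $4d^2$ vertices have a later neighbor in $S$, and
$$\pi(S)=\sum_{v\in S}a_v+\sum_us_u.$$
Call $u$ \textit{close} if it has at least $d/L^{C+5t+1}$ neighbors in $S$. By Lemma \ref{l2}, with weight $1$ on $S$, there are $L^{O(1)}$ close vertices. Any $j$ given vertices all lie in $P$ with probability at most $\tau^j$, so it is likely that at most $\sqrt L$ close vertices lie in $P$. Since $c_{uv}\leq\frac2\delta I_ub_{uv}$, Claim \ref{c1} shows that the sum of $s_u$ over the close vertices is likely at most $\frac2\delta\sqrt L$.

Again by Claim \ref{c1}, it is likely that all other vertices $u$ satisfy
$$s_u\leq\frac2\delta\left(2L^{-5t-1}+d^{-\delta/5}\right)\leq\frac\beta2.$$
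Apply Lemma \ref{l3} to the variables $a_v$ and $c_{uv}$, where $v\in S$ and $u$ is not close. Those with $z\in Z_i$ have sum at most $\pi_z$ if $z$ is close, and at most $\pi_z+s_z$ otherwise. Thus $\mathcal{E}$ is likely. The sum of the $\mu_i$ is at most the load of $w$. Hence, it is likely that
$$\pi(S)\leq\left(1+\frac\delta4\right)\big((1-\delta)L+2\big)+2+\frac2\delta\sqrt L\leq\left(1-\frac\delta2\right)L,$$
as claimed.
\end{proof}

Fix an edge $uv$ with $u<v$. Form the products $\xi(N^-(u))$, $\xi(A_{uv})$, and $\xi(B_{uv})$ factor by factor along the order, but stop as soon as the partial product exceeds $K$, $K$, and $2/\delta$, respectively. Let $Y_1$, $Y_2$, and $Y_3$ be the results. Each of them is at most $d$.

By Claim \ref{c2}, it is likely that all partial products of $Y_1$ and $Y_2$ are at most $\exp\big((1-\frac\delta2)L/(1-\tau)\big)\leq K$. For $Y_3$, suppose that $I_u=1$, and let $\Pi_w=\prod_{z\in B_{uw}}(1-\pi_z)$ for $w\in N^+(u)$. Then $\pi_w=c_{uw}\leq b_{uw}/\Pi_w$, that is, $\Pi_w(1-\pi_w)\geq\Pi_w-b_{uw}$. It follows that $\Pi_v\geq1-\sum_{w\in N^+(u)}b_{uw}$. On the likely event of Claim \ref{c1}, this is at least $\delta/2$, and then no partial product of $Y_3$ exceeds $2/\delta$. Altogether, it is likely that
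\begin{align}\label{stopped}
a_u=f^+(u)Y_1\qquad\mbox{and}\qquad c_{uv}=\gamma_{uv}I_uY_2Y_3.
\end{align}

The three products involve disjoint sets of vertices, none containing $u$. Each factor has conditional expectation exactly $1$, and whether it is included depends only on earlier decisions. Let $Y_2'$ be the part of $Y_2$ that comes from vertices before $u$. Given the decisions before $u$, the expectation of $I_u$ is $a_u$. Therefore,
$$\E(I_uY_2Y_3)=\E(a_uY_2')\qquad\mbox{and}\qquad\E(Y_1Y_2')=1.$$
All these variables are at most $d^3$, so two applications of (\ref{stopped}) give
$$\E\,c_{uv}\geq\gamma_{uv}\left(f^+(u)-d^{-\omega(1)}\right)\geq(1-2\delta)f(uv),$$
where the last step uses $f^+(u)\geq1/d$.
\end{proof}

The matching in Lemma \ref{l4} uses no edge of weight $0$. Such an edge only prevents its two ends from both being covered, and we will use this to impose constraints.

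\section{Proof of Theorem \ref{t2}}

We may assume that $\varepsilon\leq1$. Let $\delta=\varepsilon/20$ and $p=(1-2\delta)L/d$. The two bounds are proved separately.

\begin{proof}[Proof of the bound on $\nu_{ur}$]
Let $\rho=(2-\varepsilon)L/d$. Assume that the bound fails, and take a $d$-degenerate $K_{t,t}$-free graph $G$ with $\nu_{ur}(G)<\rho\nu(G)$ whose order $n$ is as small as possible. For a maximum matching $M$, the graph $G(M)$ also violates the bound. Thus $G$ has a perfect matching, and $\nu(G)=n/2$. Order $G$ so that every vertex has at most $d$ earlier neighbors.

Adapting a term from \cite{bhr}, we call a set $X$ of vertices \textit{legal} if it is independent and has an enumeration $x_1,\ldots,x_k$ in which each $x_i$ has a neighbor $y_i$ that is adjacent to none of $x_1,\ldots,x_{i-1}$.

\begin{claim}\label{c3}
Every legal set $X$ satisfies $|X|<\rho n/2$ and $|X|\leq\rho|N(X)|$.
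\end{claim}
\begin{proof}
We may assume that $X\neq\emptyset$. Let $M'$ be a maximum uniquely restricted matching in $G'=G-N[X]$, and let $M=M'\cup\{x_1y_1,\ldots,x_ky_k\}$. In $G(M)$, all neighbors of $x_i$ lie in $\{y_1,\ldots,y_i\}$. So every perfect matching of $G(M)$ contains $x_1y_1$, then $x_2y_2$, and so on, and hence equals $M$. Every edge outside $G'$ meets $N(X)$. The minimality of $G$ therefore gives
$$\rho\nu(G)>\nu_{ur}(G)\geq|X|+\rho\nu(G')\geq|X|+\rho\big(\nu(G)-|N(X)|\big),$$
and both inequalities follow.
\end{proof}

Let $\ell=\lceil\delta^{-2}\rceil$ and $\theta=d/L^{3\ell}$. We apply Lemma \ref{l4}, with $C=6\ell$, to two auxiliary graphs. Each has a homomorphism to $G$ under which every vertex has at most two preimages, and so each is $K_{2t,2t}$-free. Edges whose weight is not specified have weight $0$.

\begin{claim}\label{c4}
At least $\delta n$ vertices of $G$ have fewer than $\theta$ later neighbors.
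\end{claim}
\begin{proof}
Suppose not. Obtain $\Gamma$ from $G$ by appending, for each vertex $v$, a new vertex $v'$ with neighborhood $N_G^-(v)$. For each $u$ with $|N_G^+(u)|\geq\theta$ and each $v\in N_G^+(u)$, let $f(uv')=p/|N_G^+(u)|$. All loads are at most $pd$, and Lemma \ref{l4} applies. It yields an induced matching in $\Gamma$ with at least
$$(1-2\delta)(1-\delta)pn\geq(1-5\delta)\frac{nL}d>\frac{\rho n}2$$
edges, all of the form $uv'$. Their ends in $G$ form an independent set $X$. If $uv'$ is one of these edges, then $u$ is the only vertex of $X$ in $N_G^-(v)$, and so it is the first neighbor of $v$ in $X$. Thus the order of $G$ shows that $X$ is legal, contrary to Claim \ref{c3}.
\end{proof}

The vertices in Claim \ref{c4} span at most $\theta n$ edges. Discard those with more than $\theta L$ neighbors among them, of which there are at most $2n/L$. This leaves a set $S$ with $|S|\geq\frac34\delta n$ whose vertices have degree at most $d+\theta$ and at most $\theta L$ neighbors in $S$.

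Let $d_S(v)=|N(v)\cap S|$. By the pigeonhole principle, there is a $j\in\{0,\ldots,\ell-1\}$ such that, for $D=d/L^{3j}$, at most $\delta^2n$ vertices $v$ satisfy $D/L^3\leq d_S(v)<D$. Let
$$Y=\{v\mid d_S(v)\geq D\}\qquad\mbox{and}\qquad Z=\{v\mid d_S(v)<D/L^3\}.$$
Since $D\geq\theta L^3$, the sets $Y$ and $S$ are disjoint.

\begin{claim}\label{c5}
$|Y|\geq\delta n/4$.
\end{claim}
\begin{proof}
Otherwise, a perfect matching of $G$ pairs at least $(\frac34\delta-\frac14\delta-\delta^2)n\geq\delta n/4$ vertices of $S$ with partners in $Z$. Choose each of these vertices independently with probability $L^2/d$. Keep a chosen vertex $x$ if no neighbor of $x$, and no other neighbor of its partner, is chosen. Given that $x$ is chosen, it is lost with probability at most $(\theta L+D/L^3)L^2/d=o(1)$. The vertices that are kept form a legal set of expected size at least $(1-o(1))\delta nL^2/(4d)$, contrary to Claim \ref{c3}.
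\end{proof}

We will find a legal set $X\subseteq S$ of size about $2p|Y|$ whose neighborhood lies essentially in $Y$. It consists of two parts of size about $p|Y|$. For the first part, we select vertices of $S$ and then look for partners in $Y$. For the second, we select vertices of $Y$ and then look for partners in $S$.

Let $h=\lfloor D/2\rfloor$ and $q=pd/h$, and note that $q\leq3L/D$. We construct a set $A\subseteq S$ greedily, starting with $A=\emptyset$ and going through $S$ in order. Call a vertex of $Y$ \textit{unsaturated} as long as it has fewer than $h$ neighbors in $A$. When $x\in S$ is reached, let $T_x$ be the set of its unsaturated neighbors in $Y$, and add $x$ to $A$ if $|T_x|\geq\theta$.

\begin{claim}\label{c6}
$q|A|\geq(1-o(1))p|Y|$.
\end{claim}
\begin{proof}
A vertex that is unsaturated at the end has at least $D/2$ neighbors in $S\setminus A$, while a vertex of $S\setminus A$ has fewer than $\theta$ neighbors of this kind. So there are at most $2\theta n/D$ such vertices, which is $o(|Y|)$ by Claim \ref{c5}. Counting the edges between $A$ and $Y$ gives $(d+\theta)|A|\geq(1-o(1))h|Y|$.
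\end{proof}

Let $S'=\{x'\mid x\in S\}$ and $Y'=\{y'\mid y\in Y\}$ be sets of new copies. Let $\Gamma$ have the vertex classes $Y$, $A$, $S'$, and $Y'$, in this order. A vertex of $Y\cup A\cup S'$ is adjacent to a vertex of $A\cup S'$ if the corresponding vertices of $G$ are adjacent. The only other edges are the edges $xy'$ with $x\in A$ and $y\in T_x$. Let
$$f(xy')=\frac q{|T_x|}\quad(x\in A,\ y\in T_x),\qquad
f(yx')=\frac p{d_S(y)}\quad(y\in Y,\ x\in N_G(y)\cap S).$$
These weights are at most $L^{6\ell}/d^2$. We have $f(y)=p$ on $Y$, $f(x)=q$ on $A$, and $f(x')\leq(d+\theta)p/D\leq q$ on $S'$.

Vertices of $Y$ have no earlier neighbors in $\Gamma$. A vertex of $A\cup S'$ has at most $d+\theta+2\theta L$ earlier neighbors, and its load is at most $(d+\theta)p+2\theta Lq=pd+o(1)$. A vertex of $Y'$ has at most $h$ neighbors, all of them earlier, and its load is at most $hq=pd$. So Lemma \ref{l4} provides a random induced matching $M$ in $\Gamma$. Let
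$$X_1=\{x\in A\mid M\mbox{ covers }x\},\qquad X_2=\{x\in S\mid M\mbox{ covers }x'\},\qquad X=X_1\cup X_2.$$

\begin{claim}\label{c7}
$X$ is legal, and $|X|=|M|$.
\end{claim}
\begin{proof}
The edges within $A\cup S'$ have weight $0$, so $X$ is independent in $G$. If $yx'\in M$, then $x'$ is the only covered neighbor of $y$ in $\Gamma$. Hence $x\notin X_1$, and $x$ is the only neighbor of $y$ in $X$. In particular, $X_1$ and $X_2$ are disjoint, and $|X|=|M|$.

Enumerate $X_1$ in the order of $G$, followed by $X_2$. We have just found the required neighbor for each vertex of $X_2$. Now let $xy'\in M$, and let $w\in A$ be a neighbor of $y$ that precedes $x$. Since $y$ was unsaturated when $x$ was reached, we have $y\in T_w$. Thus $wy'$ is an edge of $\Gamma$, and $w\notin X_1$. So $y$ is the required neighbor for $x$.
\end{proof}

By Lemma \ref{l4} and Claims \ref{c6} and \ref{c7},
$$\E|X|\geq(1-2\delta)\big(q|A|+p|Y|\big)\geq(2-9\delta)\frac Ld|Y|.$$
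Each vertex of $S$ lies in $X$ with probability at most $2q$. So each vertex of $Z$ lies in $N(X)$ with probability at most $2qD/L^3=o(1)$. By Claim \ref{c5},
$$\E|N(X)|\leq|Y|+\delta^2n+o(n)\leq(1+5\delta)|Y|.$$
Claims \ref{c3} and \ref{c7} now give
$$\E|X|\leq\rho\,\E|N(X)|\leq(2-20\delta)(1+5\delta)\frac Ld|Y|\leq(2-10\delta)\frac Ld|Y|.$$
As $Y\neq\emptyset$, the two estimates of $\E|X|$ contradict each other.
\end{proof}

For induced matchings, we round a fractional matching that is spread over many edges. If no such fractional matching is large, then duality shows that a maximum matching contains many edges with few conflicts.

\begin{proof}[Proof of the bound on $\nu_s$]
As before, we may assume that $G$ has a perfect matching $M$ and $n$ vertices, each with at most $d$ earlier neighbors. Let
$$\theta=\frac d{L^3}\qquad\mbox{and}\qquad\kappa=\frac{\nu_s(G)}{(1-2\delta)p}.$$
Consider a network with a source, a sink, and two nodes $v$ and $v'$ for each vertex $v$ of $G$. It has arcs of capacity $1$ from the source to each $v$ and from each $v'$ to the sink, and arcs $(u,v')$ and $(v,u')$ of capacity $1/\theta$ for each edge $uv$. Let $2\sigma\leq n$ be the value of a maximum flow.

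\begin{claim}\label{c8}
$\sigma\leq\kappa$.
\end{claim}
\begin{proof}
Let $f(uv)$ be $p/2$ times the total flow on $(u,v')$ and $(v,u')$. Then $f(e)\leq L^4/d^2$ for every edge $e$, and $f(v)\leq p$ for every vertex $v$. The total weight is $p\sigma$. Lemma \ref{l4}, applied to $G$, gives $\nu_s(G)\geq(1-2\delta)p\sigma$.
\end{proof}

By the Max-Flow Min-Cut Theorem, there are sets $A,B\subseteq V(G)$ with
$$|A|+|B|+\frac1\theta\big|\{(u,v)\mid uv\in E(G),\ u\notin A,\ v\notin B\}\big|=2\sigma.$$
Let $y(v)=\frac12(\one[v\in A]+\one[v\in B])$, so that $\sum_vy(v)\leq\sigma$. Call an edge $uv$ \textit{light} if $y(u)+y(v)<1$. Every light edge contributes a pair to the set above, so there are at most $\theta n$ light edges. Hence, at most $2n/L$ vertices meet more than $\theta L$ light edges. For $i\in\{0,1\}$, let $M_i$ consist of the edges $uv\in M$ that avoid these vertices and satisfy $y(u)+y(v)=i/2$. Summing $y(u)+y(v)$ over $M$, we obtain
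\begin{align}\label{split}
\nu(G)\leq\sigma+|M_0|+\frac{|M_1|}2+\frac{2n}L.
\end{align}

\begin{claim}\label{c9}
$|M_0|=o(\kappa)$ and $|M_1|\leq\kappa$.
\end{claim}
\begin{proof}
All edges of $G(M_0)$ are light, so each edge of $M_0$ is joined to at most $2\theta L$ others. A greedy choice gives $|M_0|\leq(2\theta L+1)\nu_s(G)=o(\kappa)$.

Let $Q$ be the simple graph obtained from $G(M_1)$ by contracting the edges of $M_1$. Independent sets in $Q$ correspond to induced matchings in $G$. Order $Q$ according to the ends with $y$-value $\frac12$. Every edge of $G(M_1)$ that is not light joins two such ends, so each vertex of $Q$ has at most $d+2\theta L$ earlier neighbors.

The edges of a complete bipartite subgraph of $Q$ can be given four colors, recording which ends are adjacent in $G$. A monochromatic $K_{t,t}$ would yield a $K_{t,t}$ in $G$. By the bipartite Ramsey theorem, $Q$ is therefore $K_{t',t'}$-free for some $t'\geq2$ that depends only on $t$.

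Attach $d$ leaves to each vertex of $Q$, and put them at the end of the order. Give the new edges weight $p/d$ and the edges of $Q$ weight $0$. All loads are at most $(d+2\theta L)p\leq(1-\delta)L$. By Lemma \ref{l4}, some induced matching consists of at least $(1-2\delta)p|M_1|$ new edges. Their ends in $Q$ are independent, and so $|M_1|\leq\kappa$.
\end{proof}

Inserting Claims \ref{c8} and \ref{c9} into (\ref{split}) gives $(1-o(1))\nu(G)\leq(\frac32+o(1))\kappa$. Therefore,
$$\nu_s(G)\geq\left(\frac23-o(1)\right)(1-2\delta)^2\,\frac Ld\,\nu(G)\geq\left(\frac23-\varepsilon\right)\frac Ld\,\nu(G),$$
and Theorem \ref{t2} is proved.
\end{proof}

\end{document}
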